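\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{ThmA}{Theorem \ref{existence}}
\newtheorem*{ThmB}{Theorem \ref{eleven}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\co}{\colon\thinspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\PSL}{\mathrm{PSL}_2}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sfg}{\mathsf{g}}
\newcommand{\sfh}{\mathsf{h}}
\newcommand{\sfm}{\mathsf{m}}
\newcommand{\sfn}{\mathsf{n}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfu}{\mathsf{u}}
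\newcommand{\sfw}{\mathsf{w}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newcommand{\Existence}{Let $m,n\geq 1$. The mutation $(1\,3)(2\,4)$ of $\partial(B^3-T_n)$ admits a hidden extension over a cover of $B^3-T_n$, and also over a cover of $S^3-L_{m+n}$.}
\newcommand{\Eleven}{Let $n\geq 1$. Some $11$-sheeted cover $N_n$ of $B^3-T_n$ has a self-homeomorphism $\Psi$ that is a hidden extension of $(1\,3)(2\,4)$. For every $m\geq 1$, $N_n$ lies in an $11$-sheeted cover of $S^3-L_{m+n}$ over which $\Psi$ extends as a hidden symmetry.}

\begin{document}

\title{Hidden extensions via twelve cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chesebro and DeBlois found a family of tangle complements whose boundaries have a mutation with a hidden extension. They extended it over link complements containing these tangles, and realized it on $11$-sheeted covers. We give a short proof of these results, using the symmetries of a single tile and one matrix of order three. We also show that eleven is the least possible degree.
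\end{abstract}

\maketitle

Finite covers of a manifold $M$ may be related by a homeomorphism that is not the lift of any self-homeomorphism of $M$. Such a map is called a \textit{hidden symmetry} of $M$.

Hidden symmetries seem to be rare among hyperbolic knot complements. Neumann--Reid asked whether any have them besides those of the figure-eight knot and the two dodecahedral knots of Aitchison--Rubinstein \cite{AR}; see \cite[Question 1]{NR}. Many families have been excluded, for instance the other two-bridge knots \cite{RW}, and only recently did DeBlois--Gharagozlou--Hoffman find four more examples \cite{DGH}. With this question in mind, Chesebro--DeBlois \cite{CD2} proposed building hidden symmetries outward from symmetries of surfaces.

\begin{dfn}[\cite{CD2}]
Let $\phi$ be a self-homeomorphism of a submanifold $F\subset M$. A hidden symmetry $\Phi\co Y_1\to Y_2$ between connected finite covers of $M$ is a \textit{hidden extension} of $\phi$ if its restriction to some component of the preimage of $F$ in $Y_1$ is a lift of $\phi$.
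\end{dfn}

Their examples come from the links $L_k$ of \cite[Figure 1 and Definitions 3.8]{CD1}. From left to right, $L_k$ consists of a tangle $S\subset B^3$, then $k$ copies of a tangle $T\subset S^2\times I$, then the mirror image of $S$. Together $S$ and the first $n$ copies of $T$ form a tangle $T_n\subset B^3$, whose endpoints are numbered $2,3,4,1$ from top to bottom. The \textit{mutation} $(1\,3)(2\,4)$ is the mapping class of $\partial(B^3-T_n)$ given by the half-turn that permutes them in this way. We reprove both main results of \cite{CD2}, which are Theorems 1.8 and 2.9 there.

\begin{ThmA}\Existence\end{ThmA}

\begin{ThmB}\Eleven\end{ThmB}

In \cite{CD2} these have separate proofs. The first builds reflection groups with Poincar\'e's polyhedron theorem and places the tangle and link groups in them with finite index, by writing generators as words and comparing convex cores. It also uses the isometry classification of mutants \cite[Theorem 2]{CD1}. The second builds covers of the individual pieces, using a congruence quotient and a permutation group of order $660$, and matches them along their boundary components.

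Here one construction gives both. The link group $\Gamma$ preserves a tiling of $\HH$ by octahedra and cuboctahedra in which each tile determines its neighbors. It follows that $\Gamma$ has index at most twelve in the tiling's group of orientation-preserving symmetries, and that this group contains the involution $\sfm$ inducing the mutation. Our cover corresponds to $\Gamma\cap\sfm\Gamma\sfm$. The tangle group has an element $\sfw$ for which $\sfw\sfm$ has order three. This one relation shows that $\sfm$ does not descend and, after a reduction modulo $5$, that the degree is eleven. It also shows that no smaller degree is possible (Proposition \ref{minimal}), which answers a question left open in \cite[Remark 2.10]{CD2}.

We take from \cite{CD1} only the description of the hyperbolic structure and of the mutation, on which \cite{CD2} also rests. No result of \cite{CD2} is used, but several ideas come from these papers and their sources. The tiling appears in \cite[\S 6]{CD1}, where its symmetry group is shown to be the commensurator by the method of Goodman--Heard--Hodgson \cite{GHH}. We do not need that fact. Extending the symmetries of one tile is a classical device for regular tilings, and \cite{CDW} has a related result for decompositions into copies of one symmetric polyhedron. An action on twelve cosets and reduction modulo $5$ are both applied to individual pieces in \cite[\S 2]{CD2}. What we add is the treatment of all pieces at once, and the use of $\sfw\sfm$.

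\section{Hidden extensions from a tiling}\label{tiling section}

Section \ref{background} records the geometric description of the links, and Section \ref{proof section} proves Theorem \ref{existence}. Throughout we fix $m,n\geq 1$ and write
\[ k=m+n,\qquad M=S^3-L_k,\qquad X=B^3-T_n\subset M,\qquad F=\partial X. \]

\subsection{The topology and geometry of $L_k$}\label{background}
The tangle $T$ is the double of a tangle $T_0$ across its middle sphere. Cut $M$ along these middle spheres and along the spheres between consecutive tangles. The result is a chain of pieces $M_0,\dots,M_{2k+1}$, numbered from left to right, with $X=M_0\cup\dots\cup M_{2n}$.

\begin{prop}[\cite{CD1}]\label{pieces}
The manifold $M$ has a complete hyperbolic structure of finite volume in which the cutting surfaces are totally geodesic and the following hold.
\begin{enumerate}
\item Each $M_j$ is obtained from one right-angled ideal polyhedron $P_j$ by isometrically pairing some of its faces, called \emph{internal}. The remaining \emph{external} faces triangulate $\partial M_j$.
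\item $P_0$ and $P_{2k+1}$ are regular octahedra, with alternate faces external. Every other $P_j$ is a cuboctahedron, with its triangles external, and triangles that share a vertex lie in different components of $\partial M_j$.
\item Consecutive pieces induce the same triangulation on their common boundary.
\end{enumerate}
\end{prop}

The polyhedra are those of Corollaries 2.2 and 2.3 and Figures 3 and 4 of \cite{CD1}. Propositions 2.7, 2.8, 3.7 and 3.12 there identify them with the pieces and assemble $M$. Part (3) is \cite[Lemma 2.4]{CD1} at the two ends of the chain, and elsewhere it holds because consecutive pieces are mirror images. In the Klein model the $P_j$ are the usual Euclidean solids inscribed in the sphere, each with $48$ symmetries.

Next we fix coordinates in the upper half-space $\HH=\mathbb{C}\times(0,\infty)$. Let $\calh=\mathbb{R}\times(0,\infty)$ and let $\sfr$ be the reflection in $\calh$. For $\sfu\in\PSL(\mathbb{C})$, the matrix $\bar{\sfu}=\sfr\sfu\sfr$ is the entrywise complex conjugate of $\sfu$. Put
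\begin{gather*}
\sff=\mat{1}{0}{-1}{1},\qquad
\sfg=\mat{-1+i\sqrt2}{1-2i\sqrt2}{-2}{3-i\sqrt2},\qquad
\sfh=\mat{2i\sqrt2}{-3-i\sqrt2}{-3+i\sqrt2}{-3i\sqrt2},\\
\sfp_1=\mat{1}{0}{1}{1},\qquad
\sfp_2=\mat{-1}{5}{0}{-1},\qquad
\sfp_3=\mat{-14}{25}{-9}{16},\qquad
\sfm=\mat{-3}{5}{-2}{3}.
\end{gather*}

\begin{prop}[\cite{CD1}]\label{coordinates}
We can write $M=\HH/\Gamma$, for a torsion-free group $\Gamma<\PSL(\mathbb{C})$, so that the following hold.
\begin{enumerate}
\item The plane $\calh$ covers $F$, its stabilizer in $\Gamma$ is $\Lambda=\langle\sfp_1,\sfp_2,\sfp_3\rangle$, and the triangulation of $F$ lifts to the Farey tessellation of $\calh$.
\item Let $R$ be the component of the preimage of $X$ that contains $\calh$, and let $\Delta$ be its stabilizer in $\Gamma$. Then $R$ is the convex hull of the limit set of $\Delta$, and $\Delta$ depends only on $n$.
\item $\bar{\sff},\bar{\sfg},\bar{\sfh}\in\Delta$ and $\sff,\sfg,\sfh\in\Gamma$.
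\item $\sfm$ normalizes $\Lambda$ and induces the mutation $(1\,3)(2\,4)$ on $F=\calh/\Lambda$.
\end{enumerate}
\end{prop}

This restates Lemma 2.4, Propositions 3.10 and 3.12, and Lemma 5.5 of \cite{CD1}, where $\sfm$ is called $\sfm_1$. We have conjugated the groups there by $\sfc^{2n}$, with $\sfc=\mat{1}{i\sqrt2}{0}{1}$, to move the plane over $F$ to $\calh$. The $(n+1)$st copy of $T$ then has group $\Gamma_T=\langle\Gamma_{T_0},\sfc^{-2}\overline{\Gamma}_{T_0}\sfc^2\rangle$, where $\Gamma_{T_0}=\langle\sff,\sfg,\sfh\rangle$, and the $n$th has group $\sfc^2\Gamma_T\sfc^{-2}$. This gives (3).

\subsection{Proof of the first theorem}\label{proof section}
We need two lemmas. The first holds no matter how the internal faces are paired.

\begin{lemma}\label{twelve}
There is a group $G<\PSL(\mathbb{C})$ that contains $\Gamma$ and $\PSL(\Z)$, preserves the preimage of $X$ in $\HH$, and satisfies $[G:\Gamma]\leq 12$.
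\end{lemma}

\begin{proof}
The polyhedra of Proposition \ref{pieces} lift to a face-to-face tiling of $\HH$. Say that the lifts of $P_j$ have \textit{level} $j$, and let $G$ be the group of orientation-preserving isometries that permute the tiles of each level. It contains $\Gamma$ and preserves the preimage of $X$, which is the union of the tiles of level at most $2n$. The tiles of level $0$ form one $\Gamma$-orbit. The stabilizer in $G$ of one of them consists of rotations of an octahedron that preserve a set of alternate faces. There are twelve such rotations, so $[G:\Gamma]\leq 12$.

It remains to show that $\PSL(\Z)<G$. Label each face of each tile by the level of the tile on its other side. A tile of level $j$ then has label $j$ on its internal faces and $j\pm1$ on its external faces. We use two facts.
\begin{itemize}
\item[(a)] A copy of $P_j$ in $\HH$ is determined by one of its faces and the side of that face on which it lies. This is because the symmetries of $P_j$ act transitively on the flags (face, edge, vertex) whose face has a given shape.
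\item[(b)] On a tile of a given level, one external face and its label determine all the labels. This is the alternating pattern of Proposition \ref{pieces}(2).
\end{itemize}

Say that $\sfu\in\PSL(\mathbb{C})$ \textit{respects} a tile $P$ if it takes $P$ to a tile $Q$ of the same level, preserving labels. We claim that $\sfu$ then respects the tile $P'$ across any face $W$ of $P$. Let $Q'$ be the tile across $\sfu W$ from $Q$. It has the same level as $P'$, so $\sfu P'=Q'$ by (a). By (b) we need only find an external face of $P'$ whose label $\sfu$ preserves. If $W$ is external then $W$ will do, since its label in $P'$ is the level of $P$. If $W$ is internal, choose an edge of $W$ and let $D\subset P$ and $D'\subset P'$ be the external faces containing it. They lie over the same cutting surface, so they have the same label. Likewise $\sfu D\subset Q$ and $\sfu D'\subset Q'$ have the same label. Since $\sfu$ preserves the label of $D$, it preserves that of $D'$. This proves the claim.

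Any two tiles are joined by a chain of neighbors, so an element that respects one tile lies in $G$. Now let $\sfu\in\PSL(\Z)$, and let $P$ be a tile of level $2n$ with a face $D$ in $\calh$. Since $\sfu$ preserves the Farey tessellation and each side of $\calh$, the triangle $\sfu D$ is a face of a tile $Q$ of level $2n$ on the same side as $\sfu P$. Both $D$ and $\sfu D$ have label $2n+1$. By (a) and (b), $\sfu$ respects $P$, so $\sfu\in G$.
\end{proof}

\begin{lemma}\label{order three}
The element $\sfw=\bar{\sfh}^{-1}\bar{\sff}\bar{\sfg}$ of $\Delta$ satisfies $\sfm\sfw\sfm=\sfw^{-1}\sfm\sfw^{-1}$. Neither $\sfm$ nor $\sfm\sfw\sfm$ lies in $\Gamma$.
\end{lemma}

\begin{proof}
Multiplying out gives
\[ \sfw=\begin{pmatrix}5+i\sqrt2&-8-2i\sqrt2\\3-2i\sqrt2&-5+3i\sqrt2\end{pmatrix},\qquad
\sfw\sfm=\begin{pmatrix}1+i\sqrt2&1-i\sqrt2\\1&-i\sqrt2\end{pmatrix}. \]
As $\sfm$ has trace $0$ and $\sfw\sfm$ has trace $1$, we have $\sfm^2=(\sfw\sfm)^3=1$ in $\PSL(\mathbb{C})$. The identity follows. Since $\Gamma$ is torsion-free it does not contain $\sfm$, and so it does not contain $\sfw^{-1}\sfm\sfw^{-1}$.
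\end{proof}

\begin{thm}\label{existence}\Existence\end{thm}

\begin{proof}
By Lemma \ref{twelve}, $\sfm\in G$. The group $\Omega=\Gamma\cap\sfm\Gamma\sfm$ is the stabilizer in $\Gamma$ of the coset $\sfm\Gamma\in G/\Gamma$, so it has finite index. Being an involution, $\sfm$ normalizes $\Omega$. It therefore induces an isometry $\Psi$ of the connected finite cover $\widetilde{M}=\HH/\Omega$ of $M$.

Since $\sfm$ preserves $\calh$ and the preimage of $X$, it preserves $R$. So $\Psi$ preserves the component $N_n=R/(\Delta\cap\Omega)$ of the preimage of $X$ in $\widetilde{M}$. Since $\sfm$ normalizes $\Lambda$, we have $\Lambda<\Omega$. Thus $\calh/\Lambda\subset N_n$ is a component of the preimage of $F$, and $\Psi$ acts on it as the mutation.

Suppose that $\Psi$ descends to $M$, or that $\Psi|_{N_n}$ descends to $X$. The group $G$ is countable, so some $z\in R$ has trivial stabilizer in $G$. The points $z$ and $\sfw z$ have the same image in $X$, and hence so do $\sfm z$ and $\sfm\sfw z$. Then $\sfm\sfw=\gamma\sfm$ for some $\gamma\in\Gamma$, contrary to Lemma \ref{order three}. So $\Psi$ and $\Psi|_{N_n}$ are hidden extensions.
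\end{proof}

\section{Counting sheets}\label{counting}

In this section we show that the covers just constructed have degree eleven, and that this degree is minimal. Both facts come from the action on $G/\Gamma$ of the subgroup $E=\langle\sfp_1,\sfw\rangle$ of $\Delta$.

\begin{lemma}\label{transitive}
The set $G/\Gamma$ has twelve elements, and $E$ acts transitively on the eleven other than $\Gamma$.
\end{lemma}

\begin{proof}
Let $V$ be the set of nonzero column vectors in $(\Z/5\Z)^2$, taken up to sign. It has twelve elements, and $\PSL(\Z)$ acts on it transitively. Each $\sfp_i$ fixes $\pm(0,1)$, and $\Gamma\cap\PSL(\Z)=\Lambda$ by Proposition \ref{coordinates}(1). So there are $\PSL(\Z)$-equivariant maps
\[ V\longleftarrow \PSL(\Z)/\Lambda\longrightarrow G/\Gamma, \]
the left one surjective and the right one injective. Since $[G:\Gamma]\leq 12$, both are bijections. We use them to identify $G/\Gamma$ with $V$.

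Modulo $5$ we have $\sfp_1(x,y)=(x,x+y)$ and $\sfm(x,y)=(2x,3x+3y)$. The cosets $\Gamma$ and $\sfm\Gamma$ are therefore $\pm(0,1)$ and $\pm(0,2)$. The other ten form two $\langle\sfp_1\rangle$-orbits,
\[ \{\pm(1,y)\mid y\in\Z/5\Z\}\quad\text{and}\quad\{\pm(2,y)\mid y\in\Z/5\Z\}, \]
which $\sfm$ exchanges.

By Lemma \ref{order three}, the coset $v=\sfw\sfm\Gamma$ is neither $\Gamma$ nor $\sfm\Gamma$. So $v$ lies in one of these two orbits and $\sfm v$ lies in the other. The same lemma gives $\sfm v=\sfw^{-1}\sfm\Gamma$. Hence the $E$-orbit of $\sfm\Gamma$ contains both $v$ and $\sfm v$, and with them all ten of these cosets. It does not contain $\Gamma$, which $E$ fixes.
\end{proof}

\begin{thm}\label{eleven}\Eleven\end{thm}

\begin{proof}
Take $N_n\subset\widetilde{M}$ and $\Psi$ from the proof of Theorem \ref{existence}. The degrees $[\Delta:\Delta\cap\Omega]$ and $[\Gamma:\Omega]$ are the sizes of the orbits of $\sfm\Gamma$ under $\Delta$ and $\Gamma$. Both groups contain $E$ and fix the coset $\Gamma$, so both degrees are eleven by Lemma \ref{transitive}. Finally, $\Delta\cap\Omega=\Delta\cap\sfm\Delta\sfm$ because $\sfm$ preserves $R$. Thus $N_n$ and $\Psi|_{N_n}$ depend only on $n$.
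\end{proof}

This completes the proofs of the two theorems. The next result is a supplement. It uses Mostow--Prasad rigidity \cite{Prasad}: every isomorphism between the groups of complete, finite-volume hyperbolic $3$-manifolds is conjugation by an isometry of $\HH$.

\begin{prop}\label{minimal}
Let $Y$ be $B^3-T_n$ or $S^3-L_{m+n}$. Suppose that $\Phi\co Y_1\to Y_2$ is a homeomorphism between connected finite covers of $Y$ that lifts $(1\,3)(2\,4)$ on a component of the preimage of $F$. Then both covers have degree at least eleven. In particular, the mutation does not extend over $Y$.
\end{prop}

\begin{proof}
Write $Y=Z/\Pi$, where $(Z,\Pi)$ is $(R,\Delta)$ or $(\HH,\Gamma)$. After an isotopy near the given component, we may assume that $\Phi$ lifts the isometry of $F$ induced by $\sfm$. Choose $z\in\calh$, and a point $y$ of that component with the same image in $F$. Write $Y_i=Z/\Pi_i$, with $\Pi_i<\Pi$, so that $z$ projects to $y$ in $Y_1$ and $\sfm z$ projects to $\Phi(y)$ in $Y_2$. The lift $\widetilde{\Phi}\co Z\to Z$ taking $z$ to $\sfm z$ then agrees with $\sfm$ on $\calh$.

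Apply rigidity to the $Y_i$, or to their doubles if $Y=X$. It shows that the two covers have equal volume, hence equal degree. It also gives an isometry $\sfn$ with $\sfn\gamma\sfn^{-1}=\widetilde{\Phi}\gamma\widetilde{\Phi}^{-1}\in\Pi_2$ for all $\gamma\in\Pi_1$. For $\gamma\in\Lambda\cap\Pi_1$ this element agrees with $\sfm\gamma\sfm$ on $\calh$, and so equals it. Thus $\sfe=\sfm\sfn$ centralizes a finite-index subgroup of $\Lambda$. It must fix every point of $\mathbb{Q}\cup\{\infty\}$, so $\sfe=1$ or $\sfe=\sfr$.

If $Y=X$ then $\sfn$ preserves the common limit set of $\Pi_1$, $\Pi_2$ and $\Delta$. Hence it preserves $R$, as $\sfm$ does, and $\sfe=1$. If $Y=M$ then $\Pi$ contains both $E$ and $\sfr E\sfr$, by Proposition \ref{coordinates}(3). In either case $\sfe E\sfe<\Pi$, while $\sfe\Pi_1\sfe=\sfm\Pi_2\sfm<\sfm\Gamma\sfm$. By Lemma \ref{transitive},
\[ [\Pi:\Pi_1]\geq[E:E\cap\sfe\Pi_1\sfe]\geq[E:E\cap\sfm\Gamma\sfm]=11. \qedhere \]
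\end{proof}

\begin{remark}
The first paragraph of the proof of Lemma \ref{transitive} identifies $\Lambda$ with the congruence subgroup of $\PSL(\Z)$ whose elements are $\pm\mat{1}{0}{*}{1}$ modulo $5$. This gives a direct check on Proposition \ref{coordinates}(4). The involution $\sfm$ is lower triangular modulo $5$, so it normalizes $\Lambda$. It takes the fixed points $0$ and $\infty$ of $\sfp_1$ and $\sfp_2$ to the fixed points $5/3$ and $3/2$ of $\sfp_3$ and $\sfp_4=\sfp_1\sfp_2\sfp_3^{-1}$, and in \cite{CD1} the element $\sfp_i$ corresponds to the puncture numbered $i$.
\end{remark}

\end{document}
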